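\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Np}{N_{\rm par}}

\begin{document}

\title{Exactly unbiased real-time error mitigation for variational optimization under drifting noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real-time error mitigation refits a noise map while a variational circuit is being trained. We replace the fitted map by an estimator whose mean is exactly the noiseless expectation value, although the error rates are unknown and calibration uses finitely many shots on the same unencoded device. It covers Pauli noise in gates, state preparation and measurement, and this noise may change arbitrarily between rounds of the protocol. The mean length of a round does not depend on the accuracy sought. For local noise, the sampling overhead can be brought arbitrarily close to that of probabilistic error cancellation with known rates. A second variant needs no noise ansatz, provided that the errors of a layer are rare and of low weight. If rounds have a hard length limit, $O(\log(1/\varepsilon))$ calibration shots give bias $\varepsilon$, and no single-round black-box protocol has a better dependence on $\varepsilon$. Gradient descent with this estimator reaches approximate stationary points of the noiseless loss with no error floor. All results are analytical.
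\end{abstract}

\maketitle

Training a Variational Quantum Circuit (VQC) takes long enough for the noise of the device to change. Robbiati, Sopena, Papaluca and Carrazza addressed this with Real-Time Quantum Error Mitigation (RTQEM)~\cite{rtqem}. They rescale predictions and gradients by a factor learned from Clifford circuits~\cite{qin}, and learn it again whenever a test circuit deviates too much. Their simulations and single-qubit experiments show better fits, but the method comes with no bound on its bias. Later work uses richer calibrated maps, whose accuracy depends on how well they transfer from a reference circuit to the trained one~\cite{shen}.

Probabilistic Error Cancellation (PEC)~\cite{temme,endo,berg} removes the bias for every circuit when the noise is known, and gradient descent has been analyzed in that case~\cite{jose}. Chen \emph{et al.} proved that knowing the noise up to its unlearnable gauge is enough~\cite{chen}. A learned model, however, carries statistical error and ages. Adaptive and interleaved characterization reduce the resulting bias~\cite{dasgupta,daguerre,qesem}. Pulse-inverse amplification tolerates drift, but it needs pulse-level control and leaves a bias at finite order~\cite{kik}. On encoded qubits, the model can be learned from syndromes~\cite{vec}.

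The closest work to ours is the spacetime noise inversion of Xie \emph{et al.}~\cite{xie}, which feeds sampled errors directly into PEC. It tolerates rates that fluctuate with a fixed distribution. It requires an exact error sampler, which is built from additional, better protected logical qubits, and its bias vanishes in the limit where the total error rate is known exactly.

In this work we define Real-Time Error Cancellation (RTEC). Each round runs a random number of calibration circuits with at most one entangling layer, runs the target circuit, and then discards the calibration. The output has zero bias, with no ancillas, no error correction and no trusted preparation or readout. It therefore needs neither the exact parameters assumed in Ref.~\cite{chen}, nor the protected sampler and the stationary fluctuations of Ref.~\cite{xie}. For local noise it achieves this at essentially the sampling overhead of ideal PEC. We know of no earlier protocol with these guarantees.

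The statistical tools are classical: Poisson products~\cite{bhanot,beskos}, sequential estimation of a logarithm~\cite{degroot} and randomized truncation~\cite{rhee}. The gauge structure comes from Refs.~\cite{learnability,gateset,chen}. Our contribution is to build from them unbiased estimates of the noise generator with controlled $\ell_1$ norm. Two observations keep the cost low. The gauge may be optimized on the same data without creating bias, and the variance caused by calibration is not multiplied by the exponential overhead of PEC.

Section~\ref{sec:method} fixes the notation. Section~\ref{sec:noise} describes the noise and shows why a scalar map cannot remove it. Section~\ref{sec:alg} defines the algorithm, and Section~\ref{sec:val} proves its guarantees for static noise, evolving noise and training. The appendices construct the two calibration routines.

\section{Methodology}\label{sec:method}

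\subsection{Variational circuits and their gradients}

We consider $n$-qubit circuits
\begin{equation}
U_L\,G_L\,U_{L-1}\cdots U_1\,G_1\,U_0 ,\qquad L\ge1,
\end{equation}
applied to $|0\rangle^{\otimes n}$ and measured in the computational basis. Each $U_j$ is a product of arbitrary single-qubit gates. Each $G_j$ is a fixed, possibly trivial, layer of two-qubit Clifford gates on disjoint pairs. The prediction $f(\bm x,\bm\theta)$ is the noiseless mean of a function $o$ of the measured bits, with $|o|\le1$. For labels $|y^i|\le1$, the loss is
\begin{equation}
J(\bm\theta)=\frac1{N_{\rm data}}\sum_i\bigl[f(\bm x^i,\bm\theta)-y^i\bigr]^2 .
\end{equation}

Each of the $\Np$ parameters $\theta_r$ enters the angle of one Pauli rotation affinely, with a slope $c_r(\bm x)$ such that $|c_r|\le c$ on the data. This includes the re-uploading ansatz of Ref.~\cite{rtqem}. The parameter shift rule~\cite{mitarai,schuld} gives
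\begin{equation}\label{eq:psr}
\partial_r f=\tfrac12\,c_r\,(f_r^+-f_r^-),
\end{equation}
where $f_r^\pm$ is the prediction with that angle shifted by $\pm\pi/2$.

\subsection{Pauli maps}

Let $[a]$ denote conjugation by the Pauli string $a$. A \emph{Pauli map} is a real combination $\mu=\sum_a\mu(a)[a]$. These maps commute, and the norm $\|\mu\|=\sum_a|\mu(a)|$ is submultiplicative. The eigenvalue of $\mu$ on a string $Q$ is $\hat\mu(Q)=\sum_a\mu(a)\chi_Q(a)$, where $\chi_Q(a)=1$ if $a$ and $Q$ commute and $-1$ otherwise.

For a set $\sigma$ of qubits, let $P_\sigma$ be the string equal to $P$ on $\sigma$ and to the identity elsewhere. For $Q$ supported in $\sigma$, orthogonality of the characters $\chi$ gives
\begin{equation}\label{eq:Pi}
\Pi_{\sigma,Q}=4^{-|\sigma|}\sum_{\supp a\subseteq\sigma}\chi_Q(a)[a],
\qquad \|\Pi_{\sigma,Q}\|=1,
\qquad \hat\Pi_{\sigma,Q}(P)=\mathbf 1[P_\sigma=Q].
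\end{equation}
We call a Pauli map \emph{isotropic} if its eigenvalues depend only on the support of the string, or equivalently if its coefficients do. Single-qubit gates preserve the span of the strings with a given support, so they commute with isotropic maps.

We mark $L+2$ slots in the circuit. Slot $0$ follows the preparation, slot $j$ follows $G_j$, and slot $L+1$ precedes the measurement. Let $\mathcal A$ be the tensor product of $L+2$ copies of the algebra of Pauli maps, with the same $\ell_1$ norm, and write $\mu_j$ for $\mu$ placed in slot $j$. For a list $a$ of strings, one per slot, let $F([a])$ be the noiseless mean of $o$ with those strings inserted. Extending linearly to $\mathcal A$, we have
\begin{equation}\label{eq:F}
F(1)=f,\qquad |F(\mu)|\le\|\mu\| .
\end{equation}
Inserted strings merge into the $U_j$, so they add no depth.

\section{Noise on quantum hardware}\label{sec:noise}

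We use the gate-set model of Refs.~\cite{gateset,chen}, which randomized compiling is designed to enforce~\cite{wallman}. The preparation is followed by an isotropic Pauli channel $S$, and the measurement is preceded by an isotropic Pauli channel $M$. Each layer $G$ is followed by a Pauli channel $N_G$. Single-qubit gates are ideal, all eigenvalues are positive, and shots are independent given the channels. The channels are unknown. The noise of Ref.~\cite{rtqem} takes this form once each CNOT ring is split into layers of disjoint gates.

The generator of the noise in the whole circuit is
\begin{equation}
\LL=(\log S)_0+\sum_{j=1}^L(\log N_{G_j})_j+(\log M)_{L+1},
\qquad \Lambda=\tfrac12\|\LL\| .
\end{equation}
The noisy circuit with insertions $a$ has mean $F(e^{\LL}[a])$. For a Pauli--Lindblad model with nonnegative rates, $\Lambda$ is the sum of all the rates in the circuit. Standard PEC with exactly known rates then has sampling overhead $e^{4\Lambda}$~\cite{berg}, which is our benchmark.

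\subsection{Error mitigation}

\subsubsection{The limits of a scalar map}

RTQEM applies a map to the noisy expectation value. This can fail for one qubit, with static noise and unlimited calibration.

\begin{proposition}
Consider $R_y(\phi_2)R_y(\phi_1)$ with observable $Z$. Let a Pauli channel with positive eigenvalues $q_x,q_y,q_z$ act before, between and after the rotations, and let the readout eigenvalue be $q_M$. Suppose that $\Delta=(q_x-q_z)/(q_x+q_z)\neq0$. Then every map from noisy to mitigated values errs by at least $|\Delta|/2$ at some angles. For the label $y=0$ and any linear map, the mitigated loss has a global minimum that is not a stationary point of $J$.
\end{proposition}

\begin{proof}
Propagating the Bloch vector gives $f=\cos(\phi_1+\phi_2)$ and
\[
f_{\rm noisy}=q_Mq_z^2\,(q_z\cos\phi_1\cos\phi_2-q_x\sin\phi_1\sin\phi_2).
\]
Both vanish at $(\pi/2,0)$. At $\phi_1=\phi_2=\arctan\sqrt{q_z/q_x}$ we have $f_{\rm noisy}=0$ and $f=\Delta$. Any map assigns the same value to these two points, which proves the first claim. At the second point a linear map gives zero loss, while $|\partial J/\partial\phi_1|=2|\Delta|\sqrt{1-\Delta^2}>0$.
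\end{proof}

\subsubsection{Cancellation up to a gauge}

We therefore aim to insert $e^{-\LL}$. No experiment determines $\LL$ itself~\cite{learnability}, but its undetermined part is harmless~\cite{gateset,chen}. We need this fact in the following form. Let $\mu^G$ be the map obtained from $\mu$ by replacing each $[a]$ with $[GaG^\dagger]$. For isotropic $d$, put
\begin{equation}
\Gamma(d)=d_0+\sum_{j=1}^L\bigl(d-d^{G_j}\bigr)_j-d_{L+1}.
\end{equation}

\begin{lemma}\label{lem:gauge}
$F(\Gamma(d)\mu)=0$ for every isotropic $d$ and every $\mu\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $D=e^{td}$. Inserting $e^{t\Gamma(d)}$ places $D$ after the preparation and $D^{-1}$ before the measurement, and it replaces the channel of each $G_j$ by $DG_jD^{-1}$. Since $D$ commutes with the $U_j$ and with inserted strings, these factors cancel in pairs. Thus $F(e^{t\Gamma(d)}\mu)=F(\mu)$ for all $t$. Differentiate at $t=0$.
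\end{proof}

Write $\mu\simeq\mu'$ if $\mu-\mu'$ lies in the ideal generated by the elements $\Gamma(d)$. This relation is preserved by products, exponentials and expectations, and it implies $F(\mu)=F(\mu')$.

Now consider a calibration circuit with one layer $G$ between two layers of single-qubit gates. Commuting $S$ and $M$ inward shows that all its noise amounts to one channel after $G$,
\begin{equation}
E_G=M\,N_G\,S^G,\qquad \ell_G=\log E_G .
\end{equation}
We include the case $G=\emptyset$ of no entangling layer, for which $E_\emptyset=MS$. Let $g$ be the number of distinct layers, counting $\emptyset$. Comparing slot by slot gives
\begin{equation}\label{eq:learnable}
\sum_{j=1}^L(\ell_{G_j}-\ell_\emptyset)_j+(\ell_\emptyset)_{L+1}=\LL-\Gamma(\log S)\simeq\LL .
\end{equation}

\section{The RTEC algorithm}\label{sec:alg}

A \emph{probe} with parameters $(\alpha,v,\tau)$ is a calibration experiment that uses a random number $\xi$ of shots and returns $A\in\mathcal A$ with
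\begin{equation}\label{eq:probe}
\EE A\simeq\LL,\qquad \EE\|A\|\le\alpha,\qquad \EE\|A\|^2\le v,\qquad \EE\,e^{\xi/\tau}\le2 .
\end{equation}
A single probe need not be close to $\LL$. Theorems~\ref{thm:local} and~\ref{thm:free} supply probes that use only the calibration circuits just described.

\medskip
\noindent\textbf{Algorithm 1} (one round of RTEC, with $R>0$ and an integer $B\ge1$).
\begin{enumerate}
\item Draw $k$ from the Poisson distribution with mean $R$.
\item Run $k$ independent probes $A_1,\dots,A_k$, and set $V_i=1-A_i/R$.
\item Repeat $B$ times. For each $i$, draw $a_i$ with probability $|V_i(a_i)|/\|V_i\|$. Run the target circuit once with the slotwise product $a_1\cdots a_k$ inserted, and record
\[
o\cdot\prod_{i=1}^k\|V_i\|\operatorname{sgn}V_i(a_i).
\]
If some $V_i$ vanishes, record $0$.
\item Return the mean $Y$ of the $B$ records, and discard the probes.
\end{enumerate}

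\section{Validation}\label{sec:val}

\subsection{Static-noise scenario}

We first let the noise be fixed for the duration of one round.

\begin{theorem}\label{thm:main}
For every target circuit and all $R$ and $B$, a round uses at most $R\tau$ calibration shots on average, and
\begin{equation}\label{eq:main}
\EE Y=f,\qquad
\Var Y\le\frac{e^{2\alpha+v/R}}{B}+\bigl(e^{v/R}-1\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $W_i$ be independent copies of an integrable element $W$ of a finite-dimensional commutative normed algebra. Summing the absolutely convergent Poisson series gives
\begin{equation}\label{eq:poisson}
\EE\prod_{i=1}^kW_i=\exp\bigl(R(\EE W-1)\bigr).
\end{equation}
Put $\bar A=\EE A$ and $X=e^{\bar A}\prod_iV_i$. Given the probes, the records are independent. Each has mean $F(e^{\LL}\prod_iV_i)=F(X)$, because $\bar A\simeq\LL$. Taking $W=1-A/R$ in Eq.~\eqref{eq:poisson} gives $\EE X=1$, and hence $\EE Y=F(1)=f$.

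Next take $W=(1-A/R)\otimes(1-A/R)$ in $\mathcal A\otimes\mathcal A$. The terms linear in $A$ cancel against $e^{\bar A}\otimes e^{\bar A}$, leaving the exact identity
\begin{equation}\label{eq:square}
\EE[X\otimes X]=\exp\bigl(\EE[A\otimes A]/R\bigr).
\end{equation}
We have $\|\EE[A\otimes A]\|\le v$, and $F\otimes F$ is bounded by the $\ell_1$ norm by Eq.~\eqref{eq:F}. Therefore
\begin{equation}\label{eq:calvar}
\EE F(X)^2\le e^{v/R},\qquad \Var F(X)\le e^{v/R}-1 .
\end{equation}
Each record is at most $\prod_i(1+\|A_i\|/R)$ in absolute value. By Eq.~\eqref{eq:poisson} with $W=(1+\|A\|/R)^2$, this bound has mean square at most $e^{2\alpha+v/R}$. The law of total variance now gives Eq.~\eqref{eq:main}. Finally, Jensen's inequality gives $\EE\xi\le\tau$.
\end{proof}

The second term in Eq.~\eqref{eq:main} bounds the fluctuation caused by finite calibration. It has no factor $e^{2\alpha}$, so $O(v)$ probes can serve exponentially many target shots.

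\subsubsection{Local noise}

We call the noise \emph{local} if, for each $G$, there is a known family $\mathcal S_G$ of sets of qubits with the following properties.
\begin{enumerate}
\item[(i)] The family is closed under taking subsets. Its sets have bounded size, and each qubit lies in a bounded number of them.
\item[(ii)] The map $\ell_G$ is a combination of terms $[a]$ with $\supp a\in\mathcal S_G$. The same holds for $\log S$ with $\mathcal S_\emptyset$.
\item[(iii)] For some $p\le\log(4/3)$, we have $\hat E_G(Q)\ge e^{-p}$ whenever $\supp Q\in\mathcal S_G$.
\end{enumerate}
Sparse Pauli--Lindblad models with crosstalk~\cite{berg} satisfy (i) and (ii), since $G$ spreads a string only to the gate partners of its qubits. The rates may have either sign. We write $\kappa=Lnp$, and constants depend only on the two bounds in (i).

\begin{theorem}\label{thm:local}
For local noise, $\Lambda=O(\kappa)$, and for each integer $K\ge1$ there is a probe with
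\begin{equation}
\alpha=2\Lambda+C\kappa\min\{1,(pK)^{-1/2}\},\qquad
\sqrt v=\alpha+C\sqrt{L\kappa/K},\qquad
\tau=Cg\,(K+\log n).
\end{equation}
Its classical processing takes expected polynomial time.
\end{theorem}

The proof is in Appendix~\ref{app:local}. The integer $K$ trades the length of a round against its variance. The choice $K=L$ gives $v=O(\kappa^2+\kappa)$, so $R=1+v$ yields a short round with variance $O(e^{O(\kappa)})$.

Alternatively, fix $0<\eta\le1$ and take $K=\lceil16C^2L^2n^2p/\eta^2\rceil$. Then $\alpha\le2\Lambda+\eta/4$ and $\sqrt v\le2\Lambda+1$. For $R\ge2(2\Lambda+1)^2/\eta$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:oracle}
\EE Y=f,\qquad \Var Y\le\frac{e^{4\Lambda+\eta}}{B}+\eta .
\end{equation}
A polynomial amount of calibration thus recovers the overhead of PEC with known rates, up to the factor $e^\eta$. Upper bounds on $p$ and $\Lambda$ are needed only to tune $K$ and $R$. Poor tuning increases the variance but creates no bias.

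\subsubsection{Noise with no ansatz}

The second probe needs no knowledge of which qubits are correlated, and $E_G$ may have exponentially many parameters. With $|a|$ the weight of $a$, define
\begin{equation}
\beta=\max_G\sum_aE_G(a)\bigl(17^{|a|}-1\bigr),\qquad
\beta'=\max_G\sum_aE_G(a)\bigl(513^{|a|}-1\bigr).
\end{equation}
Both are of the order of the error probability of a calibration circuit when errors of high weight are sufficiently rare.

\begin{theorem}\label{thm:free}
Suppose that $\beta\le1/3$. For each positive integer $K\ge8\beta'$ there is a probe with
\begin{equation}
\alpha=6L\beta,\qquad v=36L^2(\beta^2+\beta'/K),\qquad \tau=O(gK).
\end{equation}
Its classical processing takes expected time polynomial in $n$, $L$ and $K$.
\end{theorem}

The proof is in Appendix~\ref{app:free}. Table~\ref{tab} collects the three regimes. None of the calibration costs involves a target accuracy.

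\begin{table}[h]
\begin{tabular}{llll}
\hline\hline
Noise & $K$ & Variance for $B=1$ & Mean calibration shots per round\\
\hline
Local & $L$ & $O(e^{O(\kappa)})$ & $O\bigl(g(L+\log n)(1+\kappa^2)\bigr)$\\
Local & $\lceil16C^2L^2n^2p/\eta^2\rceil$\quad & $e^{4\Lambda+\eta}+\eta$ & $O\bigl(g(K+\log n)(1+\Lambda^2)/\eta\bigr)$\\
No ansatz\quad & $\max\{L,\lceil8\beta'\rceil\}$ & $O(e^{12L\beta})$ & $O\bigl(gK(1+L^2\beta^2+L\beta')\bigr)$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Upper bounds for one round. The bias is zero in every row. The first and last rows use $R=1+v$.}
\end{table}

\subsection{Evolving-noise scenario}

\subsubsection{Arbitrary changes between rounds}

Let the noise of each round be any function of everything that happened before that round. We require only that Eq.~\eqref{eq:probe} hold with common parameters. We call this \emph{adaptive drift}. It allows jumps, trends and random walks that stay within these bounds.

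\begin{corollary}\label{cor:drift}
Under adaptive drift, the average of $N$ rounds has mean $f$. Its variance is at most the bound in Eq.~\eqref{eq:main} divided by $N$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} conditionally on the past. The errors $Y_t-f$ are martingale differences, so they are uncorrelated.
\end{proof}

For $R\ge3v$ and $B=\lceil3e^{2\alpha}\rceil$, a round has variance at most $e^{1/3}/3+e^{1/3}-1<1$. Root-mean-square error $\varepsilon$ then costs $O(e^{2\alpha}/\varepsilon^2)$ target shots and, on average, $O(R\tau/\varepsilon^2)$ calibration shots. If shorter rounds are needed, averaging $\lceil2e^{2\alpha}\rceil$ rounds with $B=1$ also gives variance below one.

\subsubsection{How long the noise must stay fixed}

The length of a round is random. A hard limit on it costs only an exponentially small bias.

\begin{proposition}\label{prop:cap}
Let $R\ge v$ and $0<\varepsilon<1$. Abort the round and return $0$ if calibration would need more than
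\[
T=\tau\bigl(R+1+2\log(1/\varepsilon)\bigr)
\]
shots. If the noise is fixed for $T+B$ shots, the bias is at most $\varepsilon$.
\end{proposition}

\begin{proof}
The truncated round sees at most $T+B$ shots, so we may compare it with a full round in which the noise never changes. Let $\Xi$ be the number of calibration shots of the full round. Equation~\eqref{eq:poisson} gives $\EE e^{\Xi/\tau}\le e^R$, so $\Pr(\Xi>T)\le\varepsilon^2/e$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:calvar}, the bias is
\[
\bigl|\EE\bigl[F(X)\,\mathbf 1[\Xi>T]\bigr]\bigr|\le\sqrt{e\cdot\varepsilon^2/e}=\varepsilon .\qedhere
\]
\end{proof}

This logarithm is necessary. Call a round \emph{black-box} if it uses the angles of the target only by running that circuit, with Pauli insertions, a bounded number of times. Algorithm~1 is black-box.

\begin{proposition}\label{prop:lower}
Consider a black-box round that uses at most $T$ calibration shots, possibly on adaptively chosen circuits. On some one-qubit instance with local noise, its bias is at least $\frac34\,14^{-(T+1)}$.
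\end{proposition}

\begin{proof}
Let the target be $R_y(\phi)$ with observable $Z$. Let the only noise be readout noise with eigenvalue $q\in[3/4,1]$, and choose $\cos\phi=3/(4q)$. Every target shot has mean $\pm3/4$, with a sign fixed by the insertions, so its law does not depend on $q$. The outcome probabilities of each calibration shot are affine in $q$. The mean output is therefore a polynomial $h(q)$ of degree at most $T$.

If the bias is at most $\varepsilon$ on all these instances, then $3/4-q\,h(q)$ is bounded by $\varepsilon$ on $[3/4,1]$, and it equals $3/4$ at $q=0$. The affine map from $[3/4,1]$ to $[-1,1]$ sends $0$ to $-7$. A polynomial of degree at most $m$ that is bounded by $1$ on $[-1,1]$ is bounded at any real $|z|\ge1$ by the modulus of the $m$th Chebyshev polynomial~\cite{rivlin}, and hence by $(2|z|)^m$. Thus $3/4\le14^{T+1}\varepsilon$.
\end{proof}

In particular, no black-box round with a bounded number of calibration shots has zero bias.

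\subsubsection{Changes during calibration}

The noise may also change between probes. Split the calibration into segments $s=1,\dots,m$ with generators $\LL_s$, and let the target shots see $\LL_*$. Here the sequence of generators is arbitrary but fixed in advance. In segment $s$, run a Poisson number of probes with mean $R_s$, and use the factors $1-\omega_sA/R_s$ with real weights $\omega_s$.

\begin{proposition}
The output satisfies
\[
\EE Y=F\Bigl(\exp\Bigl[\LL_*-\sum_s\omega_s\LL_s\Bigr]\Bigr),\qquad
\EE Y^2\le\exp\sum_s\Bigl(2|\omega_s|\alpha+\frac{\omega_s^2v}{R_s}\Bigr).
\]
Its bias is at most $e^\delta-1$, where $\delta=\|\LL_*-\sum_s\omega_s\LL_s\|$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq:poisson}, the product of the factors of segment $s$ has mean $\simeq e^{-\omega_s\LL_s}$. The product of their squared norms has mean at most $\exp(2|\omega_s|\alpha+\omega_s^2v/R_s)$. The segments are independent, so these means multiply. The bias bound follows from Eq.~\eqref{eq:F}.
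\end{proof}

With $R_s=1$ and $\omega_s=1/m$, a segment contains one probe on average, and the only bias comes from the lag of a moving average. With $(\omega_1,\omega_2)=(-1,2)$, a drift by equal increments, $\LL_*-\LL_2=\LL_2-\LL_1$, is cancelled exactly at the price of a larger exponent.

\subsection{Training}

At each step, draw a data point $(\bm x,y)$ uniformly. Use RTEC to obtain an estimate $Y_0$ of $f$. Then use new rounds to obtain estimates $Y_r^\pm$ of $f_r^\pm$. Make each variance at most one, as described after Corollary~\ref{cor:drift}. Update the parameters by
\begin{equation}
\bm\theta_{t+1}=\bm\theta_t-\gamma\,\bm u_t,\qquad
u_{t,r}=c_r\,(Y_0-y)(Y_r^+-Y_r^-).
\end{equation}
The shifted circuits may share a round and its probes. They must not share probes with $Y_0$, since that would correlate the two factors. The same precaution is known for shot noise~\cite{sweke}.

\begin{theorem}\label{thm:train}
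Under adaptive drift, $T$ steps with $\gamma=(\Np c^2\sqrt{30T})^{-1}$ give
\begin{equation}
\frac1T\sum_{t=0}^{T-1}\EE\|\nabla J(\bm\theta_t)\|_2^2\le\frac{44\,\Np c^2}{\sqrt T},
\end{equation}
where $J$ is the noiseless loss.
\end{theorem}

\begin{proof}
Condition on the history up to and including $Y_0$. Then $(Y_r^+-Y_r^-)/2$ has mean $(f_r^+-f_r^-)/2$ and second moment at most $2$. Given the data point and the earlier history, $Y_0-y$ has mean $f-y$ and second moment at most $5$. By Eq.~\eqref{eq:psr}, $\bm u_t$ therefore has mean $\nabla J(\bm\theta_t)$ given the past, and $\EE\|\bm u_t\|_2^2\le40\Np c^2$.

Applying the shift rule once and twice gives $|\partial_rf|\le c$ and $|\partial_r\partial_{r'}f|\le c^2$. Hence $|\partial_r\partial_{r'}J|\le6c^2$, and the Hessian has norm at most $6\Np c^2$. The standard descent argument~\cite{ghadimi} now applies. Taylor's theorem gives
\[
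\EE J(\bm\theta_{t+1})\le\EE J(\bm\theta_t)-\gamma\,\EE\|\nabla J(\bm\theta_t)\|_2^2+120\,\gamma^2\Np^2c^4 .
\]
Sum over $t$ and use $0\le J\le4$. The average is at most $4/(\gamma T)+120\gamma\Np^2c^4=8\sqrt{30}\,\Np c^2/\sqrt T$.
\end{proof}

The same argument gives the same bound for a noiseless device with one shot per circuit. The noise level determines the number of shots per step, while the size of the changes between rounds does not enter at all.

\section{Conclusion}

RTEC gives exactly unbiased predictions and gradients on unencoded hardware whose error rates are unknown and drifting. Higher accuracy requires more rounds, but it does not require the noise to stay fixed for longer on average. For local noise, the sampling overhead can be made essentially that of PEC with known rates. Gradient descent then approaches stationarity of the noiseless loss, which a scalar noise map cannot guarantee.

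The results have limits. We assume ideal single-qubit gates and Markovian Pauli noise within a round, or within a segment. This excludes the shot-to-shot fluctuators that Brillant \emph{et al.} treat with a fitted model~\cite{brillant}. Theorem~\ref{thm:free} excludes frequent errors of high weight, which a protected sampler can handle~\cite{xie}. In the first and last rows of Table~\ref{tab}, the constants in the exponent are large, and preparation and readout errors are charged once per layer. The cost stays exponential in the total noise, as expected from general bounds~\cite{takagi,wang}, so noise-induced barren plateaus are not removed. We have not tested the protocol numerically or on hardware. Since Theorem~\ref{thm:main} uses only Eq.~\eqref{eq:probe}, better probes would improve these results directly.

\appendix

\section{The local probe}\label{app:local}

We prove Theorem~\ref{thm:local}. Fix $G$. Let $\mathcal K$ be the set of nonidentity strings with support in $\mathcal S_G$, so that $|\mathcal K|=O(n)$. For $Q\in\mathcal K$, put $x_Q=-\hat\ell_G(Q)\in[0,p]$. A \emph{block} is a pair of qubits coupled by $G$, or a single qubit that $G$ leaves idle.

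\emph{Expansion of the generator.} We use the M\"obius parametrization of Ref.~\cite{gateset}. For a set $\sigma$ of qubits, define
\[
\varphi_\sigma(P)=\sum_{\sigma'\subseteq\sigma}(-1)^{|\sigma\setminus\sigma'|}\,\hat\ell_G(P_{\sigma'}),
\qquad\text{so that}\qquad
\hat\ell_G(P)=\sum_\sigma\varphi_\sigma(P).
\]
Trace preservation gives $\varphi_\emptyset=0$. If $P$ is trivial on a qubit of $\sigma$, the terms of $\varphi_\sigma(P)$ cancel in pairs. The contribution of a term $[a]$ of $\ell_G$ also cancels in pairs unless $\sigma\subseteq\supp a$. Thus $\varphi_\sigma=0$ for $\sigma\notin\mathcal S_G$. Comparing eigenvalues with Eq.~\eqref{eq:Pi}, we obtain
\begin{equation}\label{eq:mobius}
\ell_G=-\sum_{Q\in\mathcal K}\Pi_{\supp Q,\,Q}\sum_{\emptyset\ne\sigma\subseteq\supp Q}(-1)^{|\supp Q\setminus\sigma|}\,x_{Q_\sigma}.
\end{equation}
Each $x_Q$ occurs a bounded number of times. If $\tilde\ell_G$ is obtained by substituting estimates $\tilde x_Q$, then
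\begin{equation}\label{eq:lip}
\|\tilde\ell_G-\ell_G\|\le C_1\sum_{Q\in\mathcal K}|\tilde x_Q-x_Q| .
\end{equation}
The expansion also gives $\|\ell_G\|=O(np)$. It gives $\|\log S\|=O(np)$ as well, because $\hat E_\emptyset\le\hat S\le1$. Equation~\eqref{eq:learnable} then yields $\Lambda=O(\kappa)$.

\emph{Measurements.} Say that two strings of $\mathcal K$ conflict if their supports meet a common block or a common set of $\mathcal S_G$. The conflict graph has bounded degree, so a greedy coloring splits $\mathcal K$ into $O(1)$ classes without conflicts.

For one class, prepare a product state that is a $+1$ eigenstate of every $G^\dagger QG$. This is possible because these strings lie on disjoint blocks. Apply $G$, and measure every $Q$ by single-qubit measurements. Call the outcome $-1$ a \emph{flip}. It has probability
\[
q_Q=\tfrac12(1-e^{-x_Q})\le\min\{\tfrac18,\tfrac12x_Q\}.
\]
If $Q$ and $Q'$ are in the same class, no term of $\ell_G$ meets both supports, so $\hat E_G(QQ')=\hat E_G(Q)\hat E_G(Q')$. Their outcomes are uncorrelated signs and are therefore independent. Different classes use different shots. Hence the outcome sequences of all the strings in $\mathcal K$ are pairwise independent.

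\emph{An unbiased logarithm.} Let $\nu$ be the number of flips of $Q$ before its first non-flip, and put $z=\sum_{m=1}^{\nu}2^m/m$. Since $\Pr(\nu\ge m)=q_Q^m$,
\[
\EE z=\sum_{m\ge1}\frac{(2q_Q)^m}{m}=x_Q .
\]
Convexity gives $-\log(1-y)\le1.74\,y$ for $0\le y\le1/\sqrt2$. By Minkowski's inequality,
\[
\sqrt{\EE z^2}\le\sum_{m\ge1}\frac{(2\sqrt{q_Q})^m}{m}\le3.48\sqrt{q_Q},
\qquad\text{so}\qquad \EE z^2\le7p .
\]
The non-flips cut the outcome sequence into independent runs. Let $\tilde x_Q$ be the average of $z$ over the first $K$ runs. It is nonnegative and unbiased, so
\[
\EE|\tilde x_Q-x_Q|\le\min\{2p,\sqrt{7p/K}\},\qquad
\EE|\tilde x_Q-x_Q|^2\le7p/K .
\]
Write $\zeta=\min\{1,(pK)^{-1/2}\}$. Equation~\eqref{eq:lip} and pairwise independence give $\EE\tilde\ell_G=\ell_G$ and
\begin{equation}\label{eq:layererr}
\EE\|\tilde\ell_G-\ell_G\|=O(np\zeta),\qquad
\EE\|\tilde\ell_G-\ell_G\|^2=O\bigl((np\zeta)^2+np/K\bigr).
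\end{equation}

\emph{Choice of gauge.} Let $A^0$ be the left side of Eq.~\eqref{eq:learnable} with each $\ell_G$ replaced by $\tilde\ell_G$. Repeated layers use the same estimate. Then $A^0=\LL-\Gamma(\log S)+Z$, where $\EE Z=0$ and $Z$ is a sum of $2L+1$ errors of the kind bounded in Eq.~\eqref{eq:layererr}. The triangle and Minkowski inequalities give
\[
\EE\|Z\|=O(\kappa\zeta),\qquad
\sqrt{\EE\|Z\|^2}=O\bigl(\kappa\zeta+\sqrt{L\kappa/K}\bigr).
\]
Let $\mathcal H$ be the space of isotropic maps whose terms have supports in $\mathcal S_\emptyset$. The probe returns
\[
A=A^0+\Gamma(d_*),\qquad
d_*\in\operatorname*{arg\,min}_{d\in\mathcal H}\|A^0+\Gamma(d)\|,
\]
with ties broken by a fixed rule. This is a linear program with $O(Ln)$ variables. Since $\log S\in\mathcal H$, every outcome satisfies
\[
\|A\|\le\|\LL+Z\|\le2\Lambda+\|Z\| ,
\]
which gives the stated $\alpha$ and $v$. The minimizer depends nonlinearly on the data. However, $A-A^0$ always lies in the fixed subspace $\Gamma(\mathcal H)$, and so does its mean. Therefore $\EE A\simeq\EE A^0\simeq\LL$.

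\emph{Number of shots.} A class is repeated until each of its strings has shown $K$ non-flips. Each shot is a non-flip with probability at least $7/8$. For $t\ge2K$, Hoeffding's inequality and a union bound show that more than $t$ shots are needed with probability at most $|\mathcal K|e^{-9t/32}$. The shot count $\xi_0$ of a class thus satisfies $\EE e^{\xi_0/\tau_0}\le2$ for some $\tau_0=O(K+\log n)$. By convexity of the exponential, these scales add over the $O(g)$ classes. This gives $\tau$ and completes the proof.

\section{The probe with no ansatz}\label{app:free}

We prove Theorem~\ref{thm:free}. The use of random product inputs to detect Pauli errors follows Flammia and O'Donnell~\cite{flammia}.

\emph{One shot.} Fix $G$. On each block $b$, independently choose one of the $D_b=4^{|b|}-1\in\{3,15\}$ nonidentity strings $Q_b$ uniformly. Prepare a product $+1$ eigenstate of all the $G^\dagger Q_bG$, apply $G$, and measure every $Q_b$. Let $r_b\in\{0,1\}$ indicate a flip. These bits are distributed as $r_b=(1-\chi_{Q_b}(a))/2$, where $a$ is drawn from $E_G$ independently of the $Q_b$. Define
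\[
\Theta=\prod_b\bigl(1-2D_br_b\,\Pi_{b,Q_b}\bigr)-1,\qquad
\Omega=\prod_b(1+2D_br_b)-1 .
\]
Expanding the product shows that $\|\Theta\|\le\Omega$.

Condition on $a$, which makes the factors independent. The eigenvalue of factor $b$ on a string $P$ is $1-2D_br_b\mathbf 1[P_b=Q_b]$. Its average over $Q_b$ is $\chi_{P_b}(a)$, whether or not $P_b$ is the identity. Hence $\EE[\Theta\mid a]=[a]-1$, and $\EE\Theta=E_G-1$.

A block on which $a$ is trivial never flips. Any other block flips with probability $(D_b+1)/(2D_b)$. For such a block, $1+2D_br_b$ has mean $D_b+2\le17$ and second moment $1+2(D_b+1)^2\le513$. There are at most $|a|$ such blocks. Using $\Omega^2\le(\Omega+1)^2-1$, we obtain
\[
\EE\Omega\le\beta,\qquad \EE\Omega^2\le\beta' .
\]

\emph{The logarithm.} Let $(\bar\Theta_m,\bar\Omega_m)$ be the averages over the $m$th of a sequence of independent batches of $K$ shots. Then $\EE\bar\Omega_m\le\beta$ and
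\[
\EE\bar\Omega_m^2\le s^2:=\beta^2+\beta'/K\le\tfrac19+\tfrac18<\tfrac14 .
\]
Independently draw $\nu\ge1$ with $\Pr(\nu\ge m)=2^{1-m}$. Run $\nu$ batches, and set
\[
\tilde\ell_G=\sum_{m=1}^{\nu}\frac{(-2)^{m-1}}{m}\,\bar\Theta_1\cdots\bar\Theta_m,\qquad
w=\sum_{m=1}^{\nu}\frac{2^{m-1}}{m}\,\bar\Omega_1\cdots\bar\Omega_m\ \ge\ \|\tilde\ell_G\| .
\]
Independence and Minkowski's inequality give
\[
\EE w\le\sum_{m\ge1}\frac{\beta^m}{m}\le2\beta,\qquad
\sqrt{\EE w^2}\le s\sum_{m\ge1}\frac{(\sqrt2\,s)^{m-1}}{m}\le2s .
\]
We may therefore take expectations term by term. Since $\|E_G-1\|\le\beta<1$,
\[
\EE\tilde\ell_G=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}(E_G-1)^m=\ell_G .
\]

\emph{Assembly.} The number $w$ is the sum of the absolute coefficients of $\tilde\ell_G$ when it is fully expanded without collecting terms. Replace $\tilde\ell_G$ by $\pm w[a]$, where one term is drawn in proportion to its absolute coefficient and keeps its sign. This preserves the mean and both moment bounds. The draw does not require the expansion. One picks $m$, then one shot in each of the first $m$ batches, then a nonempty set of flipped blocks for each shot, all with their explicit weights, and finally a uniform string on each chosen block.

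Substitute these estimates into the left side of Eq.~\eqref{eq:learnable} to obtain $A$. Then $\EE A\simeq\LL$. There are $2L+1\le3L$ terms, so $\EE\|A\|\le6L\beta$ and $\EE\|A\|^2\le36L^2s^2$. Each of the $g$ layers uses $K\nu$ shots with $\nu$ geometric, so $\tau=O(gK)$. This completes the proof.

\end{document}
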